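\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{{\cal D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\begin{document}
\title{Stability of Matter in Magnetic Fields for $(Z+1)\alpha^2\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matter made of spin 1/2 electrons and static nuclei collapses in its own
magnetic field if $Z\alpha^2>11.11$. We show that it {\it is stable\/} if
$Z\ge1$ and $(Z+1)\alpha^2\le1$. At $\alpha=1/137$ this admits $Z\le18768$,
in place of the 1050 of Lieb, Loss and Solovej and the 2265 of Lieb,
Siedentop and Solovej. With any number of electron flavors, our condition is
optimal up to a universal factor.
\end{abstract}

When electron spins interact with a magnetic field that is free to adjust
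itself, matter is stable at weak coupling and collapses at strong coupling.
The known sufficient conditions for these two outcomes lie far apart, and our
aim is to bring them closer. We use the model and the units of Lieb, Loss and
Solovej \cite{LLS}. There are $N$ electrons, $K$ nuclei of charge $Z$ at
distinct points $R_k$, and a field $B=\nabla\times A$. The Hamiltonian is
\begin{equation}\label{eq:H}
 H=\sum_{i=1}^N{\cal T}_i+V_{\rm c}+\varepsilon\int B^2,
 \qquad \varepsilon=\frac1{8\pi\alpha^2},
\end{equation}
with ${\cal T}=[\sigma\cdot(p+A)]^2=(p+A)^2+\sigma\cdot B$ and
\[
 V_{\rm c}=-\sum_{i,k}\frac Z{|x_i-R_k|}+\sum_{i<j}\frac1{|x_i-x_j|}+U,
 \qquad U=\sum_{k<l}\frac{Z^2}{|R_k-R_l|}.
\]
The electrons are spin 1/2 fermions with $n$ flavors, so the parameter $q$ of
\cite{LLS} is $2n$ and the physical case is $n=1$. Let $E$ be the infimum of
the expectation of $H$ over normalized antisymmetric wave functions in $H^1$,
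over the $R_k$, and over all $A\in L^6$ with $\nabla A\in L^2$. Every field of
finite energy has such a potential \cite{FLL}. Matter is called stable if
$E\ge-{\rm const}\,(N+K)$.

The charge and the number of flavors enter our condition through
\begin{equation}\label{eq:zeta}
 \zeta=\begin{cases} n(Z+n)&\text{if } Z\ge n,\\
 2n^{4/3}Z^{2/3}&\text{if } 1\le Z\le n.\end{cases}
\end{equation}
For ordinary electrons $\zeta=Z+1$. The main result is the following.

\medskip
{\it Theorem~1: Let $Z\ge1$ and $\zeta\alpha^2\le1$. Then, for all $N$ and $K$,
\begin{equation}\label{eq:main}
 E\ge-C\,n^{2/3}\bigl(Z^2N^{1/3}K^{2/3}+N\bigr)
\end{equation}
with $C=5400$. If $\zeta\alpha^2\le1/20$, then {\rm(\ref{eq:main})} holds with
$C=2.7$.}
\medskip

By concavity in each nuclear charge \cite{DL}, the same bound covers unequal
charges $0\le Z_k\le Z$. For hydrogen the theorem allows
$\alpha\le1/\sqrt2$.

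The conditions of \cite{LLS} are $qZ\alpha^2\le0.082$ and $q\alpha\le0.12$.
They imply $\zeta\alpha^2<1/20$, so the constant $2.7$ applies wherever they
hold. For neutral hydrogen we get $E\ge-5.4\,N$, whereas Theorem~1 of
\cite{LLS} gives about $-1390\,N$. The bound of \cite{LLS} has no term linear
in $N$, and within its range it remains the better one when $N/K$ is very
large. In (\ref{eq:main}) that term is the smaller of the two whenever
$N\le Z^3K$.

Theorem~1 rests on a Lieb-Thirring type inequality for ${\cal T}$ that
contains a {\it positive} gradient term. Put
\[
 \kappa=\tfrac95\,2^{-1/3}\pi^{4/3}=6.5734\ldots,\qquad
 \kappa_n=\kappa\,n^{-2/3}.
\]

{\it Theorem~2: Let $A$ and $\psi_1,\dots,\psi_m:\R^3\to\C^2$ be smooth and
compactly supported, with $\sum_i|\psi_i\rangle\langle\psi_i|\le n$. Set
$\rho=\sum_i|\psi_i|^2$ and $T=\sum_i(\psi_i,{\cal T}\psi_i)$. Let $s>0$,
$\Lambda\ge0$, $1/2\le\lambda<1$ and $F=(\rho+s^3)^{1/3}$. Then
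\begin{equation}\label{eq:LT}
 \frac{1+\Lambda}{s}\,T+\frac1{4\lambda\kappa_n}\int B^2\ \ge\
 (1-\lambda)\kappa_n\int\frac{\rho^{5/3}}F+\mu\int|\nabla F|^2,
\end{equation}
where $\mu=\frac{13}{24}-\frac1{8(1+2\Lambda)}$.}
\medskip

At densities large compared with $s^3$, the right side of (\ref{eq:LT})
consists of $\int\rho^{4/3}$ and $\int|\nabla\rho^{1/3}|^2$. Both scale like
the Coulomb energy, and together they control it, singularities included.

The study of (\ref{eq:H}) goes back to \cite{FLL,LL,LoY}. Stability for all
$N$ and $K$ was proved by Fefferman \cite{F} for small $\alpha$, and in
\cite{LLS} with explicit constants; see \cite{LS} for an account. The best
explicit condition known to us is that of Lieb, Siedentop and Solovej
\cite{LSS}. For $n=1$ it amounts to
\begin{equation}\label{eq:LSS}
 \tfrac\pi2Z+2.80\,Z^{2/3}+1.30\le0.2153\,\alpha^{-2}.
\end{equation}
This gives $Z\le2265$ at $\alpha=1/137$, and $\alpha\le0.19$ for hydrogen.
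Theorem~1 enlarges the admissible $\alpha^2$ by a factor of more than 7 for
every $Z\ge1$. Newer Lieb-Thirring constants \cite{HLW,RS} do not account for
this by themselves. Inserted into the argument of \cite{LSS}, they raise the
right side of (\ref{eq:LSS}) to about $0.56\,\alpha^{-2}$, which still
requires $Z\alpha^2<0.36$. For a single electron and a single nucleus, Frank
and Loss \cite{FL} proved stability for $Z\alpha^2<4/3$.

The room for further improvement is limited. One electron and one nucleus
already collapse when $Z\alpha^2>9\pi^2/8$ \cite{FLL,LoY}. For $n=1$ and every
$Z\ge1$, the critical value of $\alpha$ therefore lies between
$(Z+1)^{-1/2}$ and $3.34\,Z^{-1/2}$, which locates it within a factor $4.8$.
The dependence of $\zeta$ on $n$ is also the right one.

\medskip
{\it Theorem~3: If $Z\ge1$ and $\zeta\alpha^2\ge1200$, then $E=-\infty$ for
$N=n$ and some $K$. When $Z\ge n$ it is enough that $\zeta\alpha^2>3\pi^2$.}
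\medskip

For $Z=1$, for example, the requirement $q\alpha\le0.12$ is replaced by
$q^{2/3}\alpha\le1.12$, and the power $2/3$ cannot be lowered. The same power
occurs in a recent sufficient condition for particles with non-abelian charges
\cite{RSS}.

The idea of the proof is to test the identity
${\cal T}=(p+A)^2+\sigma\cdot B$ against $\psi_i/F$ instead of $\psi_i$. The
Zeeman term is then of size $|B|\rho^{2/3}$, which the field energy and
$\int\rho^{4/3}$ dominate. The weight $1/F$ produces negative gradient terms.
We more than compensate for them by adding to $A$ a matrix-valued potential
proportional to $\nabla\rho\times\sigma$. This is the connection behind
Hijazi's inequality \cite{Hi} and the improved diamagnetic inequality for a
single zero mode in \cite{FL}. Since the Lieb-Thirring inequality is
insensitive to such a potential, the gain from the spinor structure can be
{\it added} to the gain from the exclusion principle. To accommodate the
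weight we localize to level sets of $\rho$, as Seiringer and Solovej \cite{SS}
did for the Laplacian.

Part A below supplies the Lieb-Thirring inequality that we need, and part B
proves Theorem~2. Part C treats the electrostatics. Parts D and E prove
Theorems 1 and 3.

\paragraph*{A. Kinetic Energy with a Matrix-Valued Vector Potential:}
Let $Y(t)$, $t\in\R$, be a measurable family of nonnegative compact operators
on a separable Hilbert space. Write $X_-$ for the negative part of $X$. We use
the inequalities
\begin{equation}\label{eq:1d}
 \Tr\Bigl(-\frac{\dd^2}{\dd t^2}-Y\Bigr)_-^\gamma\le
 c_\gamma\int\Tr Y(t)^{\gamma+1/2}\,\dd t
\end{equation}
with $c_{3/2}=3/16$ and $c_2=8/(15\pi)$, due to Laptev and Weidl \cite{LW},
and with $c_1=4/(3\sqrt3\,\pi)$, due to Read and Schulz
\cite[Section~2]{RS}.

Let ${\cal A}_1,{\cal A}_2,{\cal A}_3$ be smooth, compactly supported functions
with values in the Hermitian $2\times2$ matrices. Let
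$\phi_1,\dots,\phi_m\in C_c^\infty(\R^3;\C^2)$ satisfy
$\sum_i|\phi_i\rangle\langle\phi_i|\le n$, and let
$M(x)=\sum_i\phi_i(x)\phi_i(x)^*$ be their $2\times2$ spin density matrix. We
claim that
\begin{equation}\label{eq:kin}
 \sum_{i,j}\|(p_j+{\cal A}_j)\phi_i\|^2\ge
 \tfrac95\pi^{4/3}n^{-2/3}\int\tr M^{5/3}.
\end{equation}

This follows from the lifting argument of \cite{LW}. Let $V\ge0$ be a
continuous, compactly supported matrix potential, and put
$h=\sum_j(p_j+{\cal A}_j)^2-V$. For fixed $x_1$, let $h(x_1)$ be the operator
on $L^2(\R^2;\C^2)$ obtained by omitting the term $j=1$. The solution $G$ of
$\partial_1G=-i{\cal A}_1G$ with $G=1$ for very negative $x_1$ is smooth and
unitary, and $G^*(p_1+{\cal A}_1)G=p_1$. Hence
\[
 G^*hG\ge p_1^2-G^*h(x_1)_-G,
\]
and (\ref{eq:1d}) gives $\Tr h_-\le c_1\int\Tr h(x_1)_-^{3/2}\dd x_1$. We repeat
this step in $x_2$ with $\gamma=3/2$, and in $x_3$ with $\gamma=2$. The result
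is
\[
 \Tr h_-\le L\int\tr V^{5/2},\qquad
 L=c_1c_{3/2}c_2=\frac2{15\sqrt3\,\pi^2}.
\]
The left side of (\ref{eq:kin}) is thus at least
$\int\tr(VM-nLV^{5/2})$. The choice $V=(2M/5nL)^{2/3}$ yields (\ref{eq:kin}).

\paragraph*{B. Proof of Theorem 2:}
Write $\Psi=(\psi_1,\dots,\psi_m)$. Pointwise norms $|\cdot|$ and inner
products $\langle\cdot,\cdot\rangle$ include a sum over all components. Put
\[
 \cD_j=\partial_j+iA_j,\qquad \chi=\sigma\cdot\cD\Psi,\qquad
 u=\frac{\nabla\rho}{2F^3}=\frac{3\nabla F}{2F},\qquad
 X=\re\langle\chi,\sigma\cdot u\,\Psi\rangle .
\]
Then $T=\int|\chi|^2$ and $\re\langle\Psi,\cD\Psi\rangle=F^3u$, while
$|X|\le|\chi|\,|u|\sqrt\rho$. The field $u$ is smooth and has compact support.

Take the inner product of ${\cal T}\Psi=(p+A)^2\Psi+\sigma\cdot B\,\Psi$ with
$\Psi/F$ and integrate by parts. Since $\nabla(1/F)=-2u/3F$, the real part
reads
\begin{equation}\label{eq:b1}
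 \int\frac1F\Bigl\{|\cD\Psi|^2-\tfrac23F^3|u|^2\Bigr\}
 =\int\frac1F\Bigl\{|\chi|^2-\tfrac23X
 -\langle\Psi,\sigma\cdot B\,\Psi\rangle\Bigr\}.
\end{equation}

For a real number $\theta$, define
\[
 \widetilde\cD_j=\cD_j+\tfrac\theta2(\sigma_j\,\sigma\cdot u-u_j)
 =i(p_j+{\cal A}_j),\qquad {\cal A}_j=A_j+\tfrac\theta2(u\times\sigma)_j .
\]
Each ${\cal A}_j$ is Hermitian, so
$\re\langle\Psi,\widetilde\cD\Psi\rangle=F^3u$ as well. Expanding the square
and using $\sum_j(u\times\sigma)_j^2=2|u|^2$, we find
\begin{equation}\label{eq:b2}
 |\widetilde\cD\Psi|^2=|\cD\Psi|^2+\tfrac12\theta^2\rho|u|^2
 -\theta F^3|u|^2+\theta X .
\end{equation}

Next we write $1/F$ as a superposition of cutoffs. For $t>0$ let
\[
 y_t=\frac{F^6}{t^2+F^6},\qquad g_t=(1-y_t)^{1/4}.
\]
Then $0<g_t<1$ and $\nabla g_t=-y_tg_tu$, so that
\begin{equation}\label{eq:b3}
 |\widetilde\cD(g_t\Psi)|^2=g_t^2\Bigl\{|\widetilde\cD\Psi|^2
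 -2y_tF^3|u|^2+y_t^2\rho|u|^2\Bigr\}.
\end{equation}
Let $\dd\tau(t)=2t^{-4/3}\dd t/{\rm B}(\frac16,\frac13)$, where ${\rm B}$ is
the beta function. At a fixed point $x$, the substitution $y=y_t$ turns
$2t^{-4/3}\dd t$ into $F^{-1}y^{-5/6}(1-y)^{-7/6}\dd y$ on $(0,1)$. Therefore
\begin{equation}\label{eq:b4}
\begin{aligned}
 \int g_t^2\,\dd\tau&=\frac1F,&\qquad
 \int y_tg_t^2\,\dd\tau&=\frac1{3F},\\
 \int y_t^2g_t^2\,\dd\tau&=\frac7{27F},&
 \int g_t^{10/3}\,\dd\tau&=\frac{2^{-1/3}}F .
\end{aligned}
\end{equation}
In the last integral we used the duplication formula, which gives
\[
 \frac{{\rm B}(\frac16,\frac23)}{{\rm B}(\frac16,\frac13)}
 =\frac{\Gamma(\frac23)\Gamma(\frac12)}{\Gamma(\frac13)\Gamma(\frac56)}
 =2^{-1/3}.
\]

Because $g_t\le1$, the functions $\phi_i=g_t\psi_i$ satisfy the hypothesis of
(\ref{eq:kin}). Their spin density matrix is $g_t^2M$, where $M$ now denotes
that of the $\psi_i$. Integrate (\ref{eq:kin}) with respect to $\dd\tau$. By
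(\ref{eq:b3}) and (\ref{eq:b4}),
\[
 \kappa_n\int\frac{\tr M^{5/3}}F\le\int\frac1F\Bigl\{|\widetilde\cD\Psi|^2
 -\tfrac23F^3|u|^2+\tfrac7{27}\rho|u|^2\Bigr\}.
\]
Inserting (\ref{eq:b2}) and then (\ref{eq:b1}), we obtain
\begin{equation}\label{eq:b5}
\begin{split}
 \kappa_n\int\frac{\tr M^{5/3}}F\le\int\frac1F\Bigl\{&|\chi|^2
 +(\theta-\tfrac23)X-\langle\Psi,\sigma\cdot B\,\Psi\rangle\\
 &+\bigl(\tfrac12\theta^2+\tfrac7{27}\bigr)\rho|u|^2-\theta F^3|u|^2\Bigr\}.
\end{split}
\end{equation}

Choose $\theta=1-1/(3+6\Lambda)$. Then
\[
 (\theta-\tfrac23)X\le\Lambda|\chi|^2+\frac{\Lambda\rho|u|^2}{9(1+2\Lambda)^2},
 \qquad \theta-\tfrac12\theta^2=\frac12-\frac1{18(1+2\Lambda)^2}.
\]
Since $\rho\le F^3$ and $F^2|u|^2=\frac94|\nabla F|^2$, the terms containing
$|u|^2$ contribute at most
\[
 -\frac94\Bigl(\frac12-\frac7{27}-\frac1{18(1+2\Lambda)}\Bigr)\int|\nabla F|^2
 =-\mu\int|\nabla F|^2 .
\]
Since $F\ge s$, the terms containing $|\chi|^2$ contribute at most
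$(1+\Lambda)T/s$.

It remains to estimate the Zeeman term. Write the eigenvalues of $M(x)$ as
$\rho(1\pm P)/2$, with $0\le P\le1$. As $\sigma\cdot B$ has eigenvalues
$\pm|B|$, and $\rho^{1/3}\le F$,
\[
 \frac{|\langle\Psi,\sigma\cdot B\,\Psi\rangle|}F\le\frac{|B|P\rho}F
 \le\frac{B^2}{4\lambda\kappa_n}+\lambda\kappa_nP^2\,\frac{\rho^{5/3}}F .
\]
On the other hand, $z^{5/3}\ge z^2$ on $[0,1]$ implies
$\tr M^{5/3}\ge\frac12(1+P^2)\rho^{5/3}$. For $\lambda\ge1/2$ we have
$\frac12(1+P^2)-\lambda P^2\ge1-\lambda$. These estimates turn (\ref{eq:b5})
into (\ref{eq:LT}).

\paragraph*{C. Electrostatics Along Rays:}
Put $V_k(x)=Z/|x-R_k|$ and $W=\max_kV_k$. The Voronoi cell
$\Gamma_k=\{x:W(x)=V_k(x)\}$ is convex. For a unit vector $\omega$, let
$r_k(\omega)\in(0,\infty]$ be the distance from $R_k$ to $\partial\Gamma_k$ in
the direction $\omega$. Define
\[
 {\cal R}=\frac{Z^2}{8\pi}\sum_k\int_{S^2}\frac{\dd\omega}{r_k(\omega)},
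 \qquad D(\rho)=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,\dd x\,\dd x' .
\]
For continuous $\rho$ of compact support,
\begin{equation}\label{eq:c1}
 D(\rho)-\sum_k\int V_k\rho+U\ge-\int W\rho+{\cal R}.
\end{equation}
This is the electrostatic inequality of Lieb and Yau \cite{LY}, taken before
their last step, in which the complement of $\Gamma_k$ is replaced by a
half-space. We include a proof.

The function $\Phi=\sum_kV_k-W$ is Lipschitz and is $O(|x|^{-1})$ at infinity.
Its gradient is $\nabla\Phi=\sum_k1_{\Gamma_k^c}\nabla V_k$ almost everywhere.
Completing the square gives
$D(\rho)-\int\Phi\rho\ge-(8\pi)^{-1}\int|\nabla\Phi|^2$. From
$\int\nabla\Phi\cdot\nabla V_k=4\pi Z\Phi(R_k)$ we get
\[
 8\pi U=\int\nabla\Phi\cdot(\nabla\Phi+\nabla W)
 =\int|\nabla\Phi|^2+\sum_k\int_{\Gamma_k^c}\nabla V_k\cdot\nabla W .
\]
Now $W-V_k$ vanishes on $\Gamma_k$, and $V_k$ is harmonic away from $R_k$.
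Hence $\int\nabla V_k\cdot\nabla(W-V_k)=0$. The last sum therefore equals
$\sum_k\int_{\Gamma_k^c}|\nabla V_k|^2=8\pi{\cal R}$, and (\ref{eq:c1}) follows.

The advantage of ${\cal R}$ is that it assigns a repulsion to each ray
separately. Let $a,b>0$ satisfy
\begin{equation}\label{eq:c2}
 \xi\equiv\frac{9Z^2}{16ab}<1,\qquad b^3\ge4.474\,Z^2J(\xi),
\end{equation}
where $J(\xi)=1-\frac38\ln(1-\xi)$. We claim that every nonnegative
$f\in C_c^1(\R^3)$ then obeys
\begin{equation}\label{eq:c3}
 \int\bigl(a|\nabla f|^2+bf^4-Wf^3\bigr)+{\cal R}\ge0 .
\end{equation}
Functionals of this type were studied by Benguria, Loss and Siedentop
\cite{BLS}. We use their integration by parts, but apply it one ray at a time.

Fix $k$ and $\omega$, and abbreviate $R=r_k(\omega)$. Regard $f$ as a function
of $r=|x-R_k|$ along this ray, and let $\eta=\frac Z2(1-r/R)$. Then
$(r^2\eta)'=Zr-3Zr^2/2R$, and $r^2\eta f^3$ vanishes at both ends of the ray.
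Thus
\begin{align*}
 \int_0^R\frac Zrf^3\,r^2\dd r
 &=\int_0^R\Bigl(-3\eta f^2f'+\frac{3Z}{2R}f^3\Bigr)r^2\dd r\\
 &\le\int_0^R\Bigl(af'^2+b\xi\Bigl(1-\frac rR\Bigr)^2f^4
 +\frac{3Z}{2R}f^3\Bigr)r^2\dd r .
\end{align*}
For $c,d>0$ we have $cf^4-df^3\ge-27d^4/256c^3$. Consequently
\begin{equation}\label{eq:c4}
 \int_0^R\Bigl(af'^2+bf^4-\frac Zrf^3\Bigr)r^2\dd r\ge
 -\frac{729\,Z^4}{4096\,b^3R}\int_0^1\frac{3t^2\,\dd t}{[1-\xi(1-t)^2]^3},
\end{equation}
where the right side is zero if $R=\infty$. Expansion in powers of $\xi$ shows
that the last integral equals
\[
 1+\sum_{j\ge1}\frac{3(j+2)}{2(2j+1)(2j+3)}\,\xi^j
 \le1+\frac38\sum_{j\ge1}\frac{\xi^j}j=J(\xi).
\]
Since $729\pi/512<4.474$, condition (\ref{eq:c2}) makes the right side of
(\ref{eq:c4}) at least $-Z^2/8\pi R$. Integration over $\omega$ and summation
over $k$ give (\ref{eq:c3}).

\paragraph*{D. Proof of Theorem 1:}
By the Sobolev and Hardy inequalities, the energy is continuous with respect
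to the $H^1$ norm of the wave function and the $L^2$ norm of $\nabla A$. We may
therefore assume that $A\in C_c^\infty$, and that the wave function is a finite
combination of determinants of $C_c^\infty$ orbitals. Its one-particle density
matrix, traced over flavor, then has the form
$\sum_i|\psi_i\rangle\langle\psi_i|\le n$ required in Theorem~2, with
$\int\rho=N$.

Choose $s=4\lambda\kappa_n\varepsilon(1+\Lambda)$ and multiply (\ref{eq:LT}) by
$4\lambda\kappa_n\varepsilon$. This gives
\begin{equation}\label{eq:d1}
 T+\varepsilon\int B^2\ge a\int|\nabla F|^2+b_0\int\frac{\rho^{5/3}}F,
\end{equation}
where
\[
 a=4\lambda\mu\kappa_n\varepsilon,\qquad
 b_0=4\lambda(1-\lambda)\kappa_n^2\varepsilon,\qquad
 \frac s{b_0}=\frac{1+\Lambda}{(1-\lambda)\kappa_n}.
\]
The Lieb-Oxford inequality \cite{LO}, with the constant of Lewin, Lieb and
Seiringer \cite{LeLS}, states that in every $N$-particle state the electron
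repulsion is at least $D(\rho)-1.58\int\rho^{4/3}$. Together with
(\ref{eq:c1}) it yields
\begin{equation}\label{eq:d2}
 \langle V_{\rm c}\rangle\ge-\int W\rho+{\cal R}-1.58\int\rho^{4/3}.
\end{equation}

Split the density as $\rho=f^3+\rho_2$, where $f=F-s$ and $\rho_2=3sFf$. Split
also $b_0=b+b_1+b_2$, where $b_1\ge1.58$, $b_2>0$, and $(a,b)$ satisfies
(\ref{eq:c2}). We show below that such a choice is possible. The three pieces
of $b_0$ control three negative terms.

First, $\rho\ge fF^2$ and $f\le F$ imply $\rho^{5/3}/F\ge f^4$. Also
$\nabla F=\nabla f$. By (\ref{eq:c3}),
\[
 a\int|\nabla F|^2+b\int\frac{\rho^{5/3}}F-\int Wf^3+{\cal R}\ge0 .
\]

Second, let $y=\rho^{1/3}$ and $\beta=1.58/b_1\le1$. We have $F\le y+s$ and
\[
 y^2-\beta y(y+s)+\beta^2s(y+s)=(1-\beta)(y^2-\beta sy)+\beta^2s^2\ge0 .
\]
It follows that
\[
 b_1\int\frac{\rho^{5/3}}F-1.58\int\rho^{4/3}\ge-b_1\beta^2sN
 \ge-2.5\,\frac s{b_1}\,N .
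\]

Third, with $z=F/s$ we have $\rho_2/\rho=3z/(z^2+z+1)$. The function
$z[3z/(z^2+z+1)]^{5/3}$ is largest at $z=(3+\sqrt{73})/4$, where it is below
$1.63$. Hence $b_2\rho^{5/3}/F\ge c\rho_2^{5/3}$ with $c=b_2/(1.63\,s)$. For
$\nu>0$, use $\int\rho_2\le N$ and
$\int(V_k-\nu)_+^{5/2}=\frac54\pi^2Z^3\nu^{-1/2}$ to get
\begin{align*}
 \int\bigl(W\rho_2-c\rho_2^{5/3}\bigr)
 &\le\nu N+\frac25\Bigl(\frac3{5c}\Bigr)^{3/2}\int(W-\nu)_+^{5/2}\\
 &\le\nu N+\frac{\pi^2}2\Bigl(\frac3{5c}\Bigr)^{3/2}KZ^3\nu^{-1/2}.
\end{align*}
The infimum over $\nu$ is $\frac95(\pi^2/4)^{2/3}c^{-1}Z^2N^{1/3}K^{2/3}$.

Adding (\ref{eq:d1}) and (\ref{eq:d2}) and using these three estimates, we
arrive at
\begin{equation}\label{eq:d3}
 E\ge-5.36\,\frac s{b_2}\,Z^2N^{1/3}K^{2/3}-2.5\,\frac s{b_1}\,N .
\end{equation}

We now choose the parameters. As $E$ is nonincreasing in $\alpha$, we may
assume that $\delta\equiv\zeta\alpha^2$ equals $1$ or $1/20$. Put
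\[
 S=\zeta n^{-4/3},\qquad w=\max\{1/2,\ Z/(Z+n)\}.
\]
In both cases of (\ref{eq:zeta}), using $Z\ge1$, one checks directly that
\begin{equation}\label{eq:d4}
 Z\le wn^{1/3}S,\qquad Z^2=w^2(1-w)S^3,\qquad 1\le(1-w)S .
\end{equation}
Write $a=n^{2/3}S\hat a$, $b_0=S\hat b_0$ and $b=S\hat b$. Then
\[
 \hat a=\frac{\lambda\mu\kappa}{2\pi\delta},\qquad
 \hat b_0=\frac{\lambda(1-\lambda)\kappa^2}{2\pi\delta},\qquad
 \xi\le\frac{9w^2}{16\,\hat a\hat b},
\]
and (\ref{eq:c2}) becomes
\begin{equation}\label{eq:d5}
 \xi<1,\qquad \hat b^3\ge4.474\,w^2(1-w)J(\xi).
\end{equation}

{\it The case $\delta=1$.} Take $\Lambda=13$, so that $\mu=29/54$. Take
$b_1=1.58+0.003\,b_0$ and $b_2=0.007\,b_0$. By (\ref{eq:d4}),
$\hat b\ge0.99\,\hat b_0-1.58(1-w)$.

For $1/2\le w\le4/5$ let $\lambda=1/2$. Then $\hat a\ge0.2809$ and
$\hat b\ge0.122+1.58w$, whence $\xi\le1.16w<1$. So it suffices to show that
\begin{equation}\label{eq:d6}
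 w^{-2}(0.122+1.58w)^3\ge4.474\,(1-w)J(1.16w).
\end{equation}
At $w=1/2$ the left side exceeds $3.03$ and the right side is below $2.97$.
The left side increases on $[1/2,4/5]$. The right side decreases there,
because $J(1.16w)\ge J(0.58)>1.32$ and
\[
 (1-w)\frac{\dd}{\dd w}J(1.16w)=\frac{0.435(1-w)}{1-1.16w}<1.21 .
\]
This proves (\ref{eq:d6}).

For $4/5\le w<1$ let $\lambda=2/3$. Then $\hat a\ge0.3745$ and
$\hat b\ge1.58w-0.0671\ge1.49w$. The function $w^2/(1.58w-0.0671)$ increases on
this interval. Its value at $w=1$ gives $\xi\le0.993$, and so $J(\xi)\le2.87$.
Since $1-w\le w/4$, the right side in (\ref{eq:d5}) is at most $3.22\,w^3$,
while $\hat b^3\ge3.30\,w^3$.

In both ranges $s/b_0\le42/\kappa_n\le6.39\,n^{2/3}$. Thus (\ref{eq:d3})
implies (\ref{eq:main}) with $C=5400$.

{\it The case $\delta=1/20$.} Take $\Lambda=0$ and $\lambda=1/2$, so that
$\mu=5/12$, $\hat a\ge4.35$ and $\hat b_0\ge34.3$. Take $b=0.03\,b_0$,
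$b_1=0.35\,b_0$ and $b_2=0.62\,b_0$. Then $b_1\ge1.58$, because $S\ge2$.
Moreover $\hat b\ge1$, $\xi\le0.13$ and $J(\xi)\le1.06$. Since
$w^2(1-w)\le4/27$, condition (\ref{eq:d5}) holds. Finally
$s/b_0\le0.305\,n^{2/3}$, and (\ref{eq:d3}) gives (\ref{eq:main}) with $C=2.7$.
This completes the proof of Theorem~1.

{\it Remark:\/} The value of $c_1$ in (\ref{eq:1d}) is the only input taken
from a preprint. The earlier operator-valued bound of Frank, Hundertmark, Jex
and Nam \cite{FHJN} is $c_1=1.456\cdot2/(3\pi)$. Using it instead divides
$\kappa$ by a number smaller than $1.168$. The lower bounds on $\hat a$ and
$\hat b_0$ survive if $\delta$ is multiplied by $0.73$. With that input,
matter is therefore stable for $\zeta\alpha^2\le0.73$.

\paragraph*{E. Proof of Theorem 3:}
Loss and Yau \cite{LoY} found a normalized zero mode of ${\cal T}$ with density
$\rho_0=\pi^{-2}(1+|x|^2)^{-2}$, in a field of strength
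$|B|=12(1+|x|^2)^{-2}$. The field energy is $9\pi/4\alpha^2$. Put one electron
of each flavor into this mode. The kinetic energy vanishes, and the remaining
energy scales as an inverse length. So $E=-\infty$ as soon as some arrangement
of nuclei has $\langle V_{\rm c}\rangle<-9\pi/4\alpha^2$. This is the mechanism
of \cite{FLL,LL}.

The Fourier transform of $\rho_0$ is $e^{-|p|}$. Hence
\[
 \int\frac{\rho_0}{|x|}=\frac2\pi,\qquad D(\rho_0)=\frac1{2\pi},\qquad
 (\rho_0*\rho_0)(x)=\frac2{\pi^2(4+|x|^2)^2}.
\]
If $Z\ge n$, a single nucleus at the origin gives
\[
 \langle V_{\rm c}\rangle=-\frac{n(4Z-n+1)}{2\pi}\le-\frac{3\zeta}{4\pi}.
\]
There is collapse for $\zeta\alpha^2>3\pi^2$.

If $Z\le n$, we place the nuclei at random. Let $\varrho=n\rho_0$, and divide
space into cubes $Q$ of side $\ell=(\pi^2Z/n)^{1/3}$, so that
$\int_Q\varrho\le Z$. Independently in each cube, put one nucleus with the
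sub-probability density $\varrho1_Q/Z$, and otherwise leave the cube empty.
The expected number of nuclei is $n/Z$, so their number is almost surely
finite. The mean attraction is $-2D(\varrho)$. The electron repulsion is at
most $D(\varrho)$, and the mean nuclear repulsion is
$D(\varrho)-\sum_QD(\varrho1_Q)$. The mean of $\langle V_{\rm c}\rangle$ is
thus at most $-\sum_QD(\varrho1_Q)$.

Now average over translations of the grid. Two points with difference $z$ lie
in the same cube with probability at least $1-\sum_j|z_j|/\ell$. The mean of
this quantity over the sphere $|z|=r$ is $1-3r/2\ell$. We keep only
$r\le2\ell/3$, where $(4+r^2)^2\le36.6$. Some arrangement therefore has
\[
 \langle V_{\rm c}\rangle\le-\frac{4n^2}\pi\int_0^{2\ell/3}
 \frac{r(1-3r/2\ell)}{(4+r^2)^2}\,\dd r
 \le-\frac{8n^2\ell^2}{27\cdot36.6\,\pi}\le-0.00592\,\zeta .
\]
Since $0.00592\cdot1200>9\pi/4$, Theorem~3 follows.

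\end{document}
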